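\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,geometry,enumerate}
\usepackage[colorlinks=true,urlcolor=black,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title[Orders of insolvable regular subgroups]{On the order of an insolvable regular subgroup\\ in the holomorph of a finite solvable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the holomorph of a solvable group of order $n$ has an insolvable regular subgroup, then $p_1^3p_2^3p_3^2$ divides $n$ for some primes $p_1<p_2<p_3$. The three non-existence theorems of Tsang and Qin follow at once. The proof is short and uses only textbook group theory, with no classification of simple groups and no computer.
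\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $N$ be a finite group. For $\eta\in N$, write $\rho(\eta)$ for the permutation $x\mapsto x\eta^{-1}$ of $N$. The \emph{holomorph} of $N$ is the permutation group
\begin{equation}\label{Hol}
\Hol(N)=\rho(N)\rtimes\Aut(N)=\{x\mapsto\varphi(x)\eta^{-1}:\eta\in N,\ \varphi\in\Aut(N)\},
\end{equation}
and a subgroup of it is \emph{regular} when it acts freely and transitively on $N$. For a group $G$ of the same order as $N$, we follow \cite{TQ} in writing $\E'(G,N)$ for the set of regular subgroups of $\Hol(N)$ which are isomorphic to $G$. This set is non-empty precisely when a Galois extension with group $G$ admits a Hopf-Galois structure of type $N$, and also precisely when some skew brace has additive group $N$ and multiplicative group $G$; see \cite[Chapter 2]{Childs} and \cite{GV}.

\vspace{1.5mm}

N. P. Byott proved in \cite[Theorem 1]{Byott soluble} that the situation
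\begin{equation}\label{GN}
\mbox{$N$ is solvable, $G$ is insolvable, and $\E'(G,N)\neq\emptyset$}
\end{equation}
never arises for nilpotent $N$, and he conjectured that it never arises at all. The conjecture was recently disproved by M. Di Matteo, M. Ferrara, and M. Trombetti \cite{DFT}, whose example has order $2^3\cdot3^7\cdot7^8$. One is left with:

\begin{question}\label{question}
Which natural numbers $n$ occur as the common order of two groups $G$ and $N$ satisfying (\ref{GN})?
\end{question}

The main results of C. Tsang and C. Qin \cite[Theorems 1.6, 1.7, and 1.10]{TQ} exclude three families of orders.

\begin{thm}[Tsang--Qin]\label{TQ thm}
No groups $G$ and $N$ of order $n$ satisfy $(\ref{GN})$ in any of the following cases.
\begin{enumerate}[(a)]
\item The number $n$ is cube-free.
\item We have $n=2^r\cdot n_0$, where $r\geq0$ and $n_0$ is one of
\[ 2^2\cdot3\cdot5,\qquad 2^4\cdot3^2\cdot17,\qquad 4^{\ell}(4^{\ell}+1)(2^{\ell}-1), \]
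with $\ell$ an odd prime for which $(4^{\ell}+1)(2^{\ell}-1)$ is square-free.
\item We have $n\leq2000$.
\end{enumerate}
\end{thm}

In particular, the infinitely many numbers $2^r\cdot60$ are excluded, even though they are the orders of the insolvable groups $A_5\times\bZ/2^r\bZ$.

\vspace{1.5mm}

The three parts have separate proofs in \cite{TQ}. Part (a) uses the structure of insolvable groups of cube-free order. Part (b) uses several classification theorems for simple groups, and part (c) is a computer search through the groups of order at most $2000$. Two further restrictions on $n$ were found later.

\begin{prop}\label{known}
Suppose that $G$ and $N$ have order $n$ and satisfy $(\ref{GN})$.
\begin{enumerate}[(a)]
\item The number $n$ is divisible by $3$.
\item The group $\GL_3(2)$ is a subquotient of $G$, so $n$ is divisible by $168$.
\end{enumerate}
\end{prop}
\begin{proof}
These are \cite[Corollary 2.2]{GN} and \cite[Corollary 3.3]{Byott transitive}, respectively.
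\end{proof}

Proposition~\ref{known} (a) covers the third value of $n_0$ above, and Proposition~\ref{known} (b) implies parts (a) and (b) of Theorem~\ref{TQ thm}. However, the proof in \cite{Byott transitive} is long and depends on the classification of finite simple groups. The recent theorem of M. Damele \cite{Damele}, that (\ref{GN}) is impossible when the derived subgroup of $N$ is nilpotent, builds on \cite{Byott transitive} in turn.

\vspace{1.5mm}

In Sections~\ref{criterion sec} and~\ref{proof sec}, without using any of these results, we shall prove:

\begin{thm}\label{main thm}
Suppose that $G$ and $N$ have order $n$ and satisfy $(\ref{GN})$. Then there are primes $p_1<p_2<p_3$ such that $p_1^3\,p_2^3\,p_3^2$ divides $n$.
\end{thm}

All of Theorem~\ref{TQ thm} can be read off from this, with $5399$ in place of $2000$; see Section~\ref{TQ sec}. The example in \cite{DFT} shows that one cannot ask for a fourth prime, or for a fourth power of $p_1$.

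\begin{remark}
The idea of passing from $N$ to $N/M$ for a characteristic subgroup $M$ is not new. It is the main tool of Tsang and Qin \cite[Proposition 3.3]{TQ}, who attribute its motivation to Byott. Also, B. Li, T. Nasybullov, and V. Zadvornov showed in \cite[Corollary 3.2]{LNZ} that if $N/M$ and $\Aut(N/M)$ are solvable, then some term of the derived series of $G$ lies in $M$, in the language of skew braces. The last step in the proof of Proposition~\ref{criterion} below is a variant of their observation.

The simplification comes from the choice of $M$. In \cite{TQ}, it is a maximal characteristic subgroup. One then has no control over the prime dividing $[N:M]$, and must argue by induction through subgroups of $G$ of prime power index. Here we fix a prime $p$ first, and take $M$ to be the largest normal subgroup of order prime to $p$. The Fitting subgroup of $N/M$ is then a $p$-group containing its own centralizer, a device familiar from the work of P. Hall and G. Higman \cite[Lemma 1.2.3]{HH}. No induction is needed, and no simple group has to be identified.
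\end{remark}

\section{A criterion for non-emptiness}\label{criterion sec}

For a finite group $\Gamma$, let $\Fit(\Gamma)$ be its Fitting subgroup (the largest nilpotent normal subgroup) and let $\Phi(\Gamma)$ be its Frattini subgroup. Both are characteristic. Recall that $\Gamma$ is \emph{perfect} if it equals its derived subgroup. Homomorphic images of perfect groups are perfect, and a solvable perfect group is trivial. Beyond such basic facts, we need only the following classical results.

\begin{lem}\label{facts}
Let $\Gamma$ be a finite group.
\begin{enumerate}[(a)]
\item If $\Gamma$ is solvable, then $\Fit(\Gamma)$ contains its own centralizer in $\Gamma$.
\item If $\Gamma$ is a $p$-group, then $\Gamma/\Phi(\Gamma)$ is elementary abelian, and the kernel of the natural map $\Aut(\Gamma)\longrightarrow\Aut(\Gamma/\Phi(\Gamma))$ is a $p$-group.
\item If $|\Gamma|$ has at most two prime divisors, then $\Gamma$ is solvable.
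\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is due to Fitting, part (b) to Burnside and P. Hall, and part (c) to Burnside. See \cite[5.4.4, 5.3.2, 5.3.3, and 8.5.3]{Robinson}.
\end{proof}

The next lemma is a standard consequence of part (a).

\begin{lem}\label{abelian lem}
Let $Q$ be a finite solvable group and put $P=\Fit(Q)$. Then the restriction map $\Aut(Q)\longrightarrow\Aut(P)$ has abelian kernel.
\end{lem}
\begin{proof}
Let $\varphi$ lie in the kernel and let $x\in Q$. For all $y\in P$, we have
\[ \varphi(x)y\varphi(x)^{-1}=\varphi(xyx^{-1})=xyx^{-1}. \]
Thus $z_\varphi=x^{-1}\varphi(x)$ centralizes $P$, and so lies in the center of $P$ by Lemma~\ref{facts} (a). If $\psi$ also lies in the kernel, then
\[ \varphi(\psi(x))=\varphi(xz_\psi)=xz_\varphi z_\psi=xz_\psi z_\varphi=\psi(xz_\varphi)=\psi(\varphi(x)).\qedhere \]
\end{proof}

Our criterion is as follows.

\begin{prop}\label{criterion}
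Let $N$ be a solvable group of order $n$, and let $D$ be a perfect subgroup of $\Hol(N)$ which acts freely on $N$. For each prime $p$ dividing $|D|$, there is a non-trivial homomorphism
\[ D\longrightarrow\GL_m(p)\quad\mbox{for some $m$ such that $p^m$ divides $n$}. \]
\end{prop}
\begin{proof}
Let $M$ be the largest normal subgroup of $N$ of order prime to $p$, and put
\[ Q=N/M\quad\mbox{and}\quad P=\Fit(Q). \]
By the choice of $M$, no non-trivial normal subgroup of $Q$ has order prime to $p$. The Sylow subgroups of the nilpotent group $P$ are normal in $Q$, so $P$ is a $p$-group. By Lemma~\ref{facts} (b), we may write $P/\Phi(P)\simeq(\bZ/p\bZ)^m$, and clearly $p^m$ divides $n$.

\vspace{1.5mm}

Since $M$ is characteristic in $N$, the maps in (\ref{Hol}) permute the cosets of $M$, and the induced permutations of $Q$ lie in $\Hol(Q)$. This gives the first of the natural homomorphisms
\[ \Hol(N)\longrightarrow\Hol(Q)\longrightarrow\Aut(Q)\longrightarrow\Aut(P)\longrightarrow\Aut(P/\Phi(P))\simeq\GL_m(p). \]
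The other three have solvable kernels. Indeed, these kernels are, in order, the group $\rho(Q)\simeq Q$, an abelian group by Lemma~\ref{abelian lem}, and a $p$-group by Lemma~\ref{facts} (b). Hence, the composite $\Hol(Q)\longrightarrow\GL_m(p)$ has solvable kernel.

\vspace{1.5mm}

Suppose that $D$ has trivial image in $\GL_m(p)$. Its image in $\Hol(Q)$ is then both solvable and perfect, and thus trivial. In particular $D$ maps the coset $M$ to itself. Since $D$ acts freely, the set $M$ is a disjoint union of orbits of size $|D|$. But this is impossible, because $p$ divides $|D|$ and does not divide $|M|$.
\end{proof}

\section{Proof of Theorem~\ref{main thm}}\label{proof sec}

Identify $G$ with a regular subgroup of $\Hol(N)$, and let $D$ be the last term of its derived series. Then $D$ is perfect and acts freely on $N$, and it is non-trivial because $G$ is insolvable. By Lemma~\ref{facts} (c), at least three primes divide $|D|$. Let $p_1<p_2<p_3$ be the three smallest.

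\vspace{1.5mm}

Let $p$ be one of these primes. By Proposition~\ref{criterion}, some non-trivial quotient $X$ of $D$ embeds into $\GL_m(p)$, where $p^m$ divides $n$. The group $X$ is perfect, so at least three primes divide $|X|$, again by Lemma~\ref{facts} (c). Since $\GL_1(p)$ is abelian, we have $m\geq2$.

\vspace{1.5mm}

Suppose that $m=2$. Then $|X|$ divides
\[ |\GL_2(p)|=p(p-1)^2(p+1). \]
For $p=2$ this number is $6$, which has too few prime divisors. So $p$ is odd and $p+1$ is even, whence every prime divisor of $|\GL_2(p)|$ is at most $p$. Thus $|X|$, and therefore $|D|$, has three distinct prime divisors not exceeding $p$. This forces $p=p_3$.

\vspace{1.5mm}

We have shown that $m\geq3$ for $p=p_1,p_2$, and that $m\geq2$ for $p=p_3$. Hence $p_1^3\,p_2^3\,p_3^2$ divides $n$.\qed

\subsection{Proof of Theorem~\ref{TQ thm}}\label{TQ sec}

Suppose that $G$ and $N$ have order $n$ and satisfy (\ref{GN}). By Theorem~\ref{main thm}, the cube of the odd prime $p_2$ divides $n$. This rules out case (a). It also rules out case (b), where the odd part of $n$ is $3\cdot5$, or $3^2\cdot17$, or square-free. Finally, we have
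\[ n\geq p_1^3\,p_2^3\,p_3^2\geq2^3\cdot3^3\cdot5^2=5400, \]
which rules out case (c).\qed

\begin{remark}
If one does allow the classification of finite simple groups, then Proposition~\ref{criterion} says more about Question~\ref{question}. Suppose that $G$ and $N$ have order $n$ and satisfy (\ref{GN}). By \cite[Theorem 3.2 and the proof of Corollary 3.3]{Byott transitive}, there is a subgroup $N_1$ of $N$ and an insolvable regular subgroup $G_1$ of $\Hol(N_1)$ whose non-abelian composition factors are all isomorphic to $\GL_3(2)$. Let $D_1$ be the last term of the derived series of $G_1$. Every non-trivial quotient of $D_1$ then has order divisible by $2^3\cdot3\cdot7$.

Apply Proposition~\ref{criterion} to $N_1$ and $D_1$. For $p=7$, we get $m\geq2$ as before. For $p=3$, we find that $7$ divides $|\GL_m(3)|$, and so $m\geq6$ because $3$ has order $6$ modulo $7$. Hence $n$ is a multiple of $2^3\cdot3^6\cdot7^2=285768$.
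\end{remark}

\end{document}
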